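\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Eu}{\operatorname{Eu}}

\title[L\^e numbers under finite pull-backs]{L\^e numbers under finite pull-backs: One-dimensional singular loci and maps of corank one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{L\^e number, Polar multiplicity, Finite holomorphic map, Non-isolated singularity, Vanishing cycles, Newton--Puiseux root}
\subjclass[2020]{32S05, 32S25, 32S60}

\begin{document}

\begin{abstract}
Jelonek, Jorge P\'erez and Ara\'ujo dos Santos conjectured that no generic L\^e number of a hypersurface germ decreases on passing to its reduced preimage under a finite holomorphic map.
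We first compare the polar multiplicities of a constructible function with those of its pull-back.
We then prove the conjecture for every finite map when the singular locus has dimension at most one, and so for {\em all surfaces in $\C^3$}. We also prove it for singular loci of any dimension when the map is a composition of maps of corank one.
The general case remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $F\colon(\C^n,0)\to(\C^n,0)$ be a finite holomorphic map germ. Ebenfelt and Rothschild \cite{ER} asked whether the reduced preimage of a singular germ under $F$ can be smooth. For hypersurfaces, Giraldo and Roeder \cite{GR} showed that it cannot (see also \cite{Nowak}). Jelonek made this quantitative for isolated singularities by proving that the Milnor number does not decrease (see \cite[Section~4]{JJA}).

For a non-isolated singularity $g$, the Milnor number is replaced by Massey's generic {\em L\^e numbers} $\lambda^0(g),\ldots,\lambda^{n-1}(g)$ \cite{Massey95}. Suppose that $g$ and $h$ are reduced equations of irreducible hypersurface germs with $V(h)=F^{-1}(V(g))$. Then $g\circ F$ is a unit times $h^r$ for some $r\ge1$. Jelonek, Jorge P\'erez and Ara\'ujo dos Santos \cite{JJA} conjectured that
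\begin{equation}\label{Conj}
\lambda^j(h)\ \ge\ \lambda^j(g)\quad\text{for all } j.
\end{equation}
Their results on non-isolated singularities assume $r=1$. In that case they proved that the vector $(\lambda^{n-1},\ldots,\lambda^0)$ does not decrease in lexicographic order. They proved \eqref{Conj} when the critical loci $\Sigma_g$ and $\Sigma_h$ have the same dimension and the Jacobian ideal of $g$ is equimultiple, so that $g$ has only one non-zero L\^e number. When both loci are curves, they also proved it if $\lambda^1(h)=\lambda^1(g)$, or if no branch of $\Sigma_h$ lies in the critical set of $F$. Their method rests on an inclusion of Jacobian ideals, which by itself gives only a lexicographic comparison.

We prove \eqref{Conj}, for every $r$, in each of the following cases (Theorem~\ref{ThmMain}):
\begin{itemize}
\item $\dim\Sigma_g\le1$, with no condition on $F$ or on $\Sigma_h$;
\item $F$ is a composition of finite germs of corank at most one, with no condition on $\Sigma_g$ or $\Sigma_h$.
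\end{itemize}
The first case settles the conjecture for $n=3$, the first dimension in which reduced hypersurfaces can have non-isolated singularities. We do not prove the conjecture in full, and Remark~\ref{RemOpen} says what is missing.

L\^e numbers are the polar multiplicities of the sheaf of vanishing cycles, and the proof has two corresponding parts. In Section~\ref{Sec3} we show that, in both cases, polar multiplicities do not decrease under pull-back (Theorems~\ref{ThmW} and \ref{ThmPolar}). This also gives
$$\mult F^{-1}(Z)\ \ge\ \mult Z$$
for the reduced preimage of a germ $Z$ of any codimension, provided that $Z$ is a curve or $F$ is as in the second case (Theorem~\ref{ThmCurve} and Corollary~\ref{CorMult}). In Section~\ref{Sec4} we show that, for arbitrary $F$ and $g$, the pull-back of the vanishing cycles of $g$ is a perverse subsheaf of the vanishing cycles of $g\circ F$ (Theorem~\ref{ThmSub}). We then treat $r\ge2$. Example~\ref{ExSharp} shows that the constant $1$ in \eqref{Conj} is best possible for maps of any given degree.

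The facts on constructible functions that we use are collected in Section~\ref{Sec2}.

\section{Polar multiplicities of constructible functions}\label{Sec2}

Germs are taken at the origin and are identified with small representatives. Analytic sets carry their reduced structure. Let $\alpha$ be a constructible function on $(\C^n,0)$. For $0\le j\le n$ put
$$\chi_j(\alpha):=\int_{B\cap L^{-1}(t)}\alpha\,d\chi .$$
Here $L\colon\C^n\to\C^j$ is a linear surjection with generic kernel, $B$ is a small closed ball, $t$ is a generic point sufficiently close to $0$, and the integral is taken with respect to the Euler characteristic. Thus $\chi_0(\alpha)=\alpha(0)$. We set $\chi_j(\alpha):=0$ for $j>n$. The {\em polar multiplicities} of $\alpha$ are the numbers
$$\lambda^j(\alpha):=(-1)^j\big(\chi_j(\alpha)-\chi_{j+1}(\alpha)\big).$$
We also use the numbers $\sigma^j(\alpha):=(-1)^j\big(\alpha(0)-\chi_{j+1}(\alpha)\big)$. They satisfy
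\begin{equation}\label{EqSigma}
\lambda^j=\sigma^j+\sigma^{j-1},\qquad \sigma^{-1}=0.
\end{equation}

For an irreducible germ $S$, let $e_S:=(-1)^{\dim S}\Eu_S$, where $\Eu_S$ is the local Euler obstruction. Every constructible function has a unique expansion $\alpha=\sum_S m_Se_S$, and the $m_S$ are the coefficients of its characteristic cycle. We call $\alpha$ {\em effective} if all $m_S\ge0$, and {\em effective off the origin} if $m_S\ge0$ for all $S\ne\{0\}$. We need three known facts.

\begin{itemize}
\item[(P1)] The number $\lambda^j(e_S)$ is the multiplicity of the generic $j$-dimensional polar variety of $S$, and it depends only on the analytic type of $S$ (\cite{LT, Massey94, Teissier}). In particular, $\lambda^j(e_S)\ge0$, $\lambda^{\dim S}(e_S)=\mult S$, and $\lambda^0(e_S)=0$ for $S\neq\{0\}$.

\item[(P2)] The stalkwise Euler characteristic of a perverse sheaf is effective. This follows from Kashiwara's index theorem (see \cite{Dimca, KS}).

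\item[(P3)] If $\alpha$ is effective and $p$ is holomorphic, then $\alpha\cdot1_{\{p\ne0\}}$ is effective. Indeed, if $\Lambda$ is the characteristic cycle of $\alpha$ over $\{p\ne0\}$, then the characteristic cycle of this product is the limit, as $s\to0$, of the effective cycles $\Lambda+s\,d\log p$ (\cite{Ginsburg}; see also \cite{BMM}).
\end{itemize}

\begin{example}\label{ExCurve}
Let $Y$ be a curve germ. Suppose that $\alpha$ equals $-1$ on $Y\setminus\{0\}$, equals $-m$ at the origin, and vanishes elsewhere. Then $\chi_1(\alpha)=-\mult Y$, and so
$$\lambda^0(\alpha)=\mult Y-m,\qquad \lambda^1(\alpha)=\mult Y.$$
If $Y$ is irreducible and $m=\mult Y$, then $\alpha=e_Y$.
\end{example}

The next lemma computes $\sigma^j$ on a linear section which need not itself be generic.

\begin{lemma}\label{LemSlice}
Let $\gamma$ be a constructible function on $(\C^N,0)$. Fix a Whitney stratification of an analytic germ outside which $\gamma$ vanishes, such that $\{0\}$ is a stratum and $\gamma$ is constant on strata. Let $E$ be a linear subspace of codimension $j<N$ which is transverse to all strata other than $\{0\}$. Assume that a generic hyperplane of $E$, viewed as a subspace of $\C^N$, is generic enough to compute $\chi_{j+1}(\gamma)$. Then
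$$\sigma^j(\gamma)=\lambda^0\big((-1)^j\gamma|_E\big).$$
\end{lemma}

\begin{proof}
Let $L=(\ell_1,\ldots,\ell_j,u)$, where $\ell_1,\ldots,\ell_j$ define $E$ and $u|_E$ is a generic linear form. Then $\ker L$ is transverse to the strata other than $\{0\}$, and to their intersections with a small sphere $\partial B$. Hence the nearby fibres of $L$ are transverse to the strata in $\partial B$.

A small $\varepsilon\ne0$ is a regular value of $u$ on the intersection of each stratum with $E$. Since $E$ is transverse to the strata, $(0,\ldots,0,\varepsilon)$ is a regular value of $L$ on each stratum. By Thom's first isotopy lemma, the integral of $\gamma$ over $B\cap L^{-1}(t)$ is constant for $t$ near this point. Therefore $\chi_{j+1}(\gamma)=\chi_1(\gamma|_E)$, which is the assertion.
\end{proof}

We finish with a known consequence of Artin's vanishing theorem (cf. \cite{Illusie}).

\begin{lemma}\label{LemExact}
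If $F\colon(\C^n,0)\to(\C^n,0)$ is finite, then $F^*$ preserves perverse sheaves and is exact on them.
\end{lemma}

\begin{proof}
Let $P$ be perverse. Taking preimages under $F$ does not raise dimensions, so $F^*P\in{}^pD^{\le0}$. If $i$ is the inclusion of the zero set of one holomorphic function, then $i^*[-1]$ preserves ${}^pD^{\ge0}$ (see \cite{Dimca}). The graph of $F$ is defined by $n$ equations in $\C^n\times\C^n$, and the restriction to it of the perverse sheaf $\C[n]\boxtimes P$ is $F^*P[n]$. Hence $F^*P\in{}^pD^{\ge0}$.
\end{proof}

\section{Polar multiplicities of pull-backs}\label{Sec3}

We begin with covers defined by one equation, which need not be reduced. Let $p\in\C\{x,w\}$, where $x\in\C^n$ and $w\in\C$, satisfy $p(0,0)=0$ and $p(0,w)\not\equiv0$. Let $\pi$ be the projection of $W:=\{p=0\}$ onto $\C^n$. We regard $\pi^*\alpha:=\alpha\circ\pi$ as a function on $(\C^{n+1},0)$ which vanishes outside $W$.

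\begin{theorem}\label{ThmW}
If $\alpha$ is effective, then $\pi^*\alpha$ is effective and
$$\lambda^j(\pi^*\alpha)\ge\lambda^j(\alpha)\quad\text{for all } j.$$
\end{theorem}

\begin{proof}
Let $S\subset\C^n$ be an irreducible germ. Since $e_{S\times\C}(x,w)=-e_S(x)$, we have
$$\pi^*e_S=e_{S\times\C}\cdot1_{\{p\ne0\}}-e_{S\times\C}.$$
The first term is effective by (P3). It contains $e_{S\times\C}$ with coefficient $1$, because $p$ does not vanish identically on $S\times\C$. So $\pi^*e_S$ is effective, and the first assertion follows.

For $S\ne\{0\}$, (P1) now gives $\lambda^0(\pi^*e_S)\ge0=\lambda^0(e_S)$. Moreover $\pi^*e_{\{0\}}=e_{\{0\}}$. Consequently
\begin{equation}\label{EqZero}
\lambda^0(\pi^*\beta)\ge\lambda^0(\beta)\quad\text{whenever $\beta$ is effective off the origin.}
\end{equation}

By \eqref{EqSigma}, it suffices to show that $\sigma^j(\pi^*\alpha)\ge\sigma^j(\alpha)$ for all $j\ge0$. For $j=0$ this is \eqref{EqZero}. For $j\ge n$ both sides equal $(-1)^j\alpha(0)$. Let $1\le j\le n-1$, and let $H\subset\C^n$ be a general linear subspace of codimension $j$. Lemma~\ref{LemSlice} applies to $\alpha$ and $H$. We check that it also applies to $\pi^*\alpha$ and $H\times\C$.

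First, the base locus of the subspaces $H\times\C$ is the $w$-axis, which meets $W$ only at the origin. By the Bertini--Sard theorem, a general $H\times\C$ is transverse to the strata of $W\setminus\{0\}$. Secondly, a subspace of $\C^{n+1}$ of codimension $j+1$ which does not contain the $w$-axis is a hyperplane in exactly one subspace $H\times\C$, where $H$ is its projection. So, for general $H$, a generic hyperplane of $H\times\C$ lies in any prescribed dense Zariski open subset of the Grassmannian.

Put $\beta:=(-1)^j\alpha|_H$, and let $\pi_H$ be the cover of $H$ defined by $p|_{H\times\C}$. The lemma gives
$$\sigma^j(\alpha)=\lambda^0(\beta),\qquad \sigma^j(\pi^*\alpha)=\lambda^0(\pi_H^*\beta).$$
Let $S$ occur in $\alpha$. If $\dim S\le j$, then $S\cap H=\{0\}$. Otherwise $S\cap H$ has pure dimension $\dim S-j$, and by transversality $\Eu_S|_H=\Eu_{S\cap H}$ away from the origin. Hence $\beta$ is effective off the origin, and \eqref{EqZero} applied to $\pi_H$ completes the proof.
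\end{proof}

For curves no restriction on the map is needed. The proof uses a polar of the Weierstrass polynomial of the cover, from which the multiple roots are divided out.

\begin{theorem}\label{ThmCurve}
Let $F\colon(\C^n,0)\to(\C^n,0)$ be finite and let $Z\subset\C^n$ be an irreducible curve germ. Then $\mult F^{-1}(Z)\ge\mult Z$.
\end{theorem}

\begin{proof}
Put $Y:=F^{-1}(Z)$, $m:=\mult Z$ and $d:=\deg F$. Choose a linear form $u$ on the source which is transverse to every branch of $Y$. Let $p(x,w)$ be the Weierstrass polynomial of degree $d$ whose roots are the values of $u$ on $F^{-1}(x)$, counted with multiplicity. Let $t\mapsto x(t)$ be the normalization of $Z$, and write
$$q(t,w):=p(x(t),w)=\prod_{i=1}^s\big(w-\xi_i(t)\big)^{r_i},$$
where $\xi_1,\ldots,\xi_s$ are the distinct Newton--Puiseux roots.

A branch $Y'$ of $Y$ which covers $Z$ with degree $k$ supplies $k$ roots, not necessarily distinct, each of order $(\mult Y')/k$. All roots arise in this way. Hence
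\begin{equation}\label{EqRoots}
\mult Y\ \ge\ \sum_{i=1}^s\ord\xi_i.
\end{equation}

Since $\ord x(t)=m$, we have $q\equiv w^d \pmod{t^m}$. So $t^m$ divides every coefficient of the polynomial
$$w\frac{\partial q}{\partial w}-d\,q=A(t,w)\prod_{i=1}^s(w-\xi_i)^{r_i-1},\quad\text{where}\quad A:=\sum_{i=1}^s r_i\xi_i\prod_{k\ne i}(w-\xi_k).$$
The factor multiplying $A$ is monic in $w$, and its coefficients have non-negative order. Dividing by it, we see that all coefficients of $A$ have order at least $m$. But
$$A(t,0)=(-1)^{s-1}d\,\xi_1\cdots\xi_s.$$
Thus $\sum_i\ord\xi_i\ge m$, and the theorem follows from \eqref{EqRoots}.
\end{proof}

Let us call $F$ a {\em tower} if it is a composition of finite germs $(\C^n,0)\to(\C^n,0)$ whose differentials at the origin have rank at least $n-1$. A tower can itself have any corank. Examples are the maps $(y_1^{a_1},\ldots,y_n^{a_n})$ and the map given by the elementary symmetric functions.

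\begin{theorem}\label{ThmPolar}
Let $F\colon(\C^n,0)\to(\C^n,0)$ be finite and let $\alpha$ be effective. Assume one of the following:
\begin{itemize}
\item[(i)] $F$ is a tower;
\item[(ii)] $\alpha$ is an integral linear combination of indicator functions of smooth germs and of curve germs.
\end{itemize}
Then $\lambda^j(\alpha\circ F)\ge\lambda^j(\alpha)$ for all $j$.
\end{theorem}

\begin{proof}
(i) Suppose first that $F$ has corank at most one. For a suitable linear form $w$ on the source, $(F,w)$ is an isomorphism onto a smooth hypersurface $W\subset\C^{n+1}$, which meets the $w$-axis only at the origin. This isomorphism identifies $\alpha\circ F$ with $\pi^*\alpha$. By (P1) and Theorem~\ref{ThmW}, $\alpha\circ F$ is effective and satisfies the inequalities. For a general tower we use induction on the number of factors.

(ii) Only smooth germs and curves occur in the expansion $\alpha=\sum m_Se_S$, and $m_S\ge0$. So we may assume that $\alpha=e_S$. Put $Y:=F^{-1}(S)$.

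If $S$ is a curve, Example~\ref{ExCurve} shows that $\lambda^0$ and $\lambda^1$ both increase by $\mult Y-\mult S$. This is non-negative by Theorem~\ref{ThmCurve}.

If $S$ is smooth of dimension $k$, then $e_S$ is the Euler characteristic of the perverse sheaf $\C_S[k]$. By Lemma~\ref{LemExact} and (P2), $e_S\circ F$ is effective, so all its polar multiplicities are non-negative. The only non-zero polar multiplicity of $e_S$ is $\lambda^k(e_S)=1$, and $\lambda^k(e_S\circ F)=\mult Y\ge1$.
\end{proof}

\begin{corollary}\label{CorMult}
If $F$ is a tower, then $\mult F^{-1}(Z)\ge\mult Z$ for every irreducible germ $Z\subset\C^n$.
\end{corollary}

\begin{proof}
Let $k:=\dim Z$. The set $F^{-1}(Z)$ has pure dimension $k$, and $e_Z\circ F=(-1)^k$ at its general points. Hence $\lambda^k(e_Z\circ F)=\mult F^{-1}(Z)$, and Theorem~\ref{ThmPolar} applies.
\end{proof}

\section{L\^e numbers}\label{Sec4}

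Let $g\colon(\C^n,0)\to(\C,0)$ be a non-constant holomorphic germ, and let $M_{g,x}$ be its Milnor fibre at $x\in V(g)$. We write $\Psi_g$ and $\Phi_g$ for the nearby and vanishing cycles of the constant sheaf, shifted so as to be perverse, and $T$ for the monodromy (see \cite{Dimca}). There is an exact sequence of perverse sheaves
\begin{equation}\label{EqSeq}
0\to\C_{V(g)}[n-1]\to\Psi_g\to\Phi_g\to0,
\end{equation}
and $H^k(\Phi_g)_x=\widetilde H^{k+n-1}(M_{g,x})$. The stalkwise Euler characteristic of $\Phi_g$ is the function
$$\nu_g(x)=(-1)^{n-1}\big(\chi(M_{g,x})-1\big),\qquad x\in V(g),$$
extended by zero. It is effective and vanishes outside $\Sigma_g$. By a theorem of Massey (\cite{Massey94}, \cite[Chapter~10]{Massey95}), the L\^e numbers of $g$ in generic linear coordinates are
\begin{equation}\label{EqMassey}
\lambda^j(g)=\lambda^j(\nu_g).
\end{equation}
They do not change when $g$ is multiplied by a unit (see \cite[Section~2]{JJA}).

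We compare $g$ first with $g\circ F$, and then with the reduced equation of the preimage.

\subsection{L\^e numbers of composite functions}

In this subsection neither $g$ nor $g\circ F$ is assumed to be reduced or irreducible.

\begin{theorem}\label{ThmSub}
Let $F\colon(\C^n,0)\to(\C^n,0)$ be finite and let $f:=g\circ F$. Then the natural morphism $F^*\Phi_g\to\Phi_f$ is an injection of perverse sheaves. In particular, $\nu_f-\nu_g\circ F$ is effective.
\end{theorem}

\begin{proof}
The base change morphism $b\colon F^*\Psi_g\to\Psi_f$ commutes with $T$ and restricts to the identity of $\C_{V(f)}[n-1]$. By Lemma~\ref{LemExact} and \eqref{EqSeq}, it suffices to prove that $b$ is injective. If $\ker b\neq0$, then $T$ has an eigenvalue $c$ on $\ker b$. So it is enough to show that $b$ is injective on $F^*\ker(T-c)$ for each $c\in\C^*$. We use the description of this kernel which underlies Beilinson's construction of nearby cycles \cite{Beilinson}.

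Let $i$ and $\jmath$ be the inclusions of $V(g)$ and of its complement, and let $\jmath'$ be the inclusion of the complement of $V(f)$. Let $P:=g^*\mathcal L[n]$, where $\mathcal L$ is a local system of rank one on $\C^*$. The nearby cycles of $P$ are again $\Psi_g$, and we can choose $\mathcal L$ so that their monodromy is $c^{-1}T$. There are distinguished triangles
$$i^*R\jmath_*P[-1]\to\Psi_g\xrightarrow{\,c^{-1}T-1\,}\Psi_g,\qquad \jmath_!P\to R\jmath_*P\to i_*i^*R\jmath_*P.$$
Since $V(g)$ is a hypersurface, $\jmath_!P$ and $R\jmath_*P$ are perverse. We obtain an injection
$$\ker(T-c\,|\,\Psi_g)={}^pH^{-1}(i^*R\jmath_*P)\hookrightarrow\jmath_!P.$$
The same construction applies to $f$ and $F^*P$, and both triangles are compatible with the base change morphisms. This gives a commutative square
$$\begin{array}{ccc}
F^*\ker(T-c\,|\,\Psi_g)&\longrightarrow&F^*\jmath_!P\\[3pt]
{\scriptstyle b}\big\downarrow&&\big\downarrow{\scriptstyle\cong}\\[3pt]
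\ker(T-c\,|\,\Psi_f)&\longrightarrow&\jmath'_!F^*P.
\end{array}$$
The upper arrow is injective by Lemma~\ref{LemExact}, and therefore so is the left one. The last assertion is (P2) applied to the cokernel of $F^*\Phi_g\to\Phi_f$.
\end{proof}

\begin{corollary}\label{CorComp}
Let $F$ be finite. Suppose that $F$ is a tower, or that $\dim\Sigma_g\le1$, or that $g$ is a product of linear forms. Then
$$\lambda^j(g\circ F)\ge\lambda^j(g)\quad\text{for all } j.$$
\end{corollary}

\begin{proof}
By Theorem~\ref{ThmSub}, (P1) and \eqref{EqMassey}, we have $\lambda^j(g\circ F)\ge\lambda^j(\nu_g\circ F)$. It remains to apply Theorem~\ref{ThmPolar} to $\nu_g$. In the second case, $\nu_g$ is a combination of the indicator functions of $\{0\}$ and of the branches of $\Sigma_g$. In the third, it is a combination of the indicator functions of the intersections of the hyperplanes.
\end{proof}

\subsection{L\^e numbers of reduced preimages}

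\begin{theorem}\label{ThmMain}
Let $F\colon(\C^n,0)\to(\C^n,0)$ be finite, and let $g,h$ be reduced equations of irreducible hypersurface germs with $V(h)=F^{-1}(V(g))$. Assume one of the following:
\begin{itemize}
\item[(i)] $F$ is a tower;
\item[(ii)] $\dim\Sigma_g\le1$.
\end{itemize}
Then $\lambda^j(h)\ge\lambda^j(g)$ for all $j$.
\end{theorem}

\begin{proof}
After multiplying $h$ by a unit, we have $g\circ F=h^r$.

(i) The preimages of $V(g)$ at the intermediate stages of the tower are images of $V(h)$, and so they are irreducible. We may therefore assume that $F$ has corank at most one. If $r=1$, Corollary~\ref{CorComp} applies. We show that if $r\ge2$, then $g$ is smooth, so that its L\^e numbers vanish.

In generic linear coordinates $(x',z)$ on the target and suitable coordinates on the source, we have $F(x',w)=(x',Q(x',w))$ and $k:=\ord g(0,z)<\infty$. Let $d:=\ord Q(0,w)$. For general small $x'$, the function $g(x',\cdot)$ has $k$ distinct small zeros. The function $Q(x',\cdot)$ takes each of these values $d$ times, always with multiplicity divisible by $r$. It has only $d-1$ small critical points, counted with multiplicity. Hence $kd(1-1/r)\le d-1$, which forces $k=1$.

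(ii) By Corollary~\ref{CorComp}, we may assume that $r\ge2$. Put $f:=h^r$. Each Milnor fibre of $f$ is a disjoint union of $r$ Milnor fibres of $h$. Accordingly $\Psi_f=\Psi_h^{\oplus r}$, the monodromy $T$ permutes the summands cyclically, and $T^r$ acts on each summand as the monodromy of $h$. From \eqref{EqSeq} we get an exact sequence
$$0\to R\to\Phi_f\to\Phi_h^{\oplus r}\to0,$$
where $R$ is the quotient of $\C_{V(h)}[n-1]^{\oplus r}$ by the diagonal. The eigenvalues of $T$ on $R$ are the $r$-th roots of unity other than $1$.

Let $a\colon F^*\Phi_g\to\Phi_h$ be the injection of Theorem~\ref{ThmSub} followed by the projection to the first summand, and let $K:=\ker a$. It suffices to show that $K=0$. Indeed, $\nu_h-\nu_g\circ F$ is then effective, and we conclude as in Corollary~\ref{CorComp}.

\begin{claim}\label{Claim1}
If $K$ is stable under $T$, then every eigenvalue of $T$ on $K$ is an $r$-th root of unity other than $1$.
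\end{claim}

\begin{proof}
The image of $K$ in $\Phi_h^{\oplus r}$ is stable under $T$ and has zero first component. Hence it is zero, and $K$ embeds in $R$.
\end{proof}

\begin{claim}\label{Claim2}
The morphism $a$ is injective on the cohomology of every stalk.
\end{claim}

\begin{proof}
This is Jelonek's transfer argument (see \cite[Section~4]{JJA}). Let $y\in V(h)$, and take a finite proper representative of $F$ at $y$. Choose open Milnor balls $B_1\subset B_2$ around $F(y)$ and $B'$ around $y$ with $F^{-1}(B_1)\subset B'\subset F^{-1}(B_2)$. For small $t\ne0$,
$$F\colon F^{-1}(B_1)\cap\{h=t\}\to B_1\cap\{g=t^r\}$$
is a finite proper map between non-empty manifolds of the same dimension. Its target is connected because $g$ is reduced. So it has positive degree and is injective on cohomology. Its composition with the homotopy equivalence $B_1\cap\{g=t^r\}\hookrightarrow B_2\cap\{g=t^r\}$ factors through $M_{h,y}=B'\cap\{h=t\}$. The claim follows.
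\end{proof}

If $\Sigma_g\subset\{0\}$, then $F^*\Phi_g$ is supported at the origin, and Claim~\ref{Claim2} gives $K=0$. From now on $\Sigma_g$ is a curve, so $n\ge3$.

Let $\ell$ be a generic linear form on the target, and let $x\in\Sigma_g\setminus\{0\}$ be close to the origin. The restriction $g_0$ of $g$ to the hyperplane $\{\ell=\ell(x)\}$ has an isolated critical point at $x$. The preimage of this hyperplane is smooth, since $\ell(x)$ is a regular value of $\ell\circ F$. At a point over $x$ we thus obtain a finite germ $F_0$ between manifolds of dimension $n-1$, with $g_0\circ F_0=h_0^r$.

\begin{claim}\label{Claim3}
We have $n=3$.
\end{claim}

\begin{proof}
We use a depth argument of the kind in \cite{Schlessinger}. Suppose that $n\ge4$. The hypersurface $X:=\{s^r=g_0\}$ has dimension $n-1$ and an isolated singular point, so it is normal. The map $(F_0,h_0)$ is a finite surjection onto $X$ from a smooth germ $X'$.

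The minimal resolution $0\to\mathcal O_X\to\mathcal O_X^{n}\to\Omega^1_X\to0$ shows that $\Omega^1_X$ has depth $n-2\ge2$. Hence sections of $\Omega^1_X$ extend uniquely across the singular point. Over the smooth part of $X$, the trace of differential forms, divided by the degree, is a left inverse of the pull-back. It follows that $\Omega^1_X$ is a direct summand of $\Omega^1_{X'}$ as an $\mathcal O_X$-module. This is impossible, because the latter has depth $n-1$.
\end{proof}

Now $\Sigma_h$ is also a curve, because $h$ is reduced. Away from the origin we have $\Phi_g=\mathcal H[1]$ and $\Phi_h=\mathcal H'[1]$, where $\mathcal H$ and $\mathcal H'$ are local systems on the punctured curves. The fibre $\mathcal H_x$ is the first cohomology group of the Milnor fibre of the plane curve singularity $g_0$. By Claim~\ref{Claim2}, $a$ embeds $F^*\mathcal H$ in $\mathcal H'$. So $K$ is supported at the origin.

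Let $E\subset E'$ be the spaces of global sections of $F^*\mathcal H$ and $\mathcal H'$. The local cohomology sequences at the origin form a commutative diagram with exact rows
$$\begin{array}{ccccccccc}
0&\to&H^1(M_{g,0})&\to&E&\to&H^0_{\{0\}}(F^*\Phi_g)&\to&H^2(M_{g,0})\\[2pt]
&&\downarrow&&\downarrow&&\downarrow&&\downarrow\\[2pt]
0&\to&H^1(M_{h,0})&\to&E'&\to&H^0_{\{0\}}(\Phi_h)&\to&H^2(M_{h,0}).
\end{array}$$
For a perverse sheaf, $H^0_{\{0\}}$ is the largest subobject supported at the origin. So $K$ is the kernel of the third vertical arrow. The fourth is injective by Claim~\ref{Claim2}. Therefore $K$ is the image of the subspace
$$N:=E\cap H^1(M_{h,0})\subset E'$$
under the $T$-equivariant map $E\to H^0_{\{0\}}(F^*\Phi_g)$. Note that $N$ is stable under $T^r$. To show that it is stable under $T$, we use the following facts from Hodge theory.

\begin{itemize}
\item[(H1)] The first cohomology of the Milnor fibre of an isolated plane curve singularity carries a mixed Hodge structure. The semisimple part of $T$ preserves it, and the logarithm of the unipotent part has type $(-1,-1)$. The weight filtration is the monodromy filtration, centred at $2$ for the eigenvalue $1$ and at $1$ for the other eigenvalues. The spectrum lies in $(0,2)$ and is symmetric about $1$. A spectral number $\theta$ records the eigenvalue $e^{-2\pi\sqrt{-1}\,\theta}$, in Hodge degree $1$ if $\theta\le1$ and in Hodge degree $0$ if $\theta>1$. The least spectral number is the log canonical threshold (\cite{Steenbrink, Varchenko}).

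\item[(H2)]The sheaves $\Phi_g$ and $\Phi_h$ underlie mixed Hodge modules \cite{Saito}. Thus $\mathcal H$ and $\mathcal H'$ are admissible variations of the structures in (H1), and the map $H^1(M_{h,0})\to\lim\mathcal H'$ is a morphism of mixed Hodge structures. Here $\lim$ denotes nearby cycles with respect to a generic linear form on the source, and $E'$ is the invariant part of $\lim\mathcal H'$.

\item[(H3)] The mixed Hodge structure on the cohomology of a Milnor fibre is functorial for maps over the disc, and is unchanged by a ramified base change of the disc (\cite{Navarro, Steenbrink}). Thus $F^*\mathcal H\to\mathcal H'$ is a morphism of variations.
\end{itemize}

\begin{claim}\label{Claim4}
The spectrum of $g_0$ lies in the open interval $(1-\frac1r,\,1+\frac1r)$.
\end{claim}

\begin{proof}
At a general point of its zero set, $g_0$ is part of a coordinate system. Since $F_0^*dg_0=rh_0^{r-1}dh_0$, the Jacobian determinant $J$ of $F_0$ is divisible by $h_0^{r-1}$. Let $c:=1-\frac1r+\eta$ with $\eta>0$ small. Integrating over small neighbourhoods, we get
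$$\deg F_0\int|g_0|^{-2c}=\int|h_0|^{-2rc}|J|^2\le C\int|h_0|^{-2r\eta}<\infty.$$
So the log canonical threshold of $g_0$ exceeds $1-\frac1r$, and the claim follows from (H1).
\end{proof}

\begin{claim}\label{Claim5}
The space $N$ is stable under $T$.
\end{claim}

\begin{proof}
The open interval in Claim~\ref{Claim4} has length at most $1$. Hence each generalized eigenspace of $T$ on $\mathcal H_x$ has a single Hodge degree, and $T$ is semisimple by (H1). It follows that $\mathcal H_x$ is the direct sum of parts of Hodge types $(1,0)$, $(1,1)$ and $(0,1)$. They are the sums of the eigenspaces whose spectral numbers lie, respectively, in
$$\textstyle(1-\frac1r,\,1),\qquad\{1\},\qquad(1,\,1+\frac1r).$$
Eigenspaces of $T$ form local subsystems, so the same description holds for $\lim F^*\mathcal H$. No two distinct numbers in one of these three sets differ by a multiple of $\frac1r$. Therefore, on each of the three parts of $\lim F^*\mathcal H$, distinct eigenvalues of $T$ have distinct $r$-th powers, and $T$ is a polynomial in $T^r$.

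Since $H^1(M_{h,0})\subset E'$, the space $N$ is the intersection of $H^1(M_{h,0})$ with $\lim F^*\mathcal H$ inside $\lim\mathcal H'$. By (H2) and (H3), it is a mixed Hodge substructure of $\lim F^*\mathcal H$. So $N$ is the direct sum of its intersections with the three parts. Each intersection is stable under $T^r$, and hence under $T$.
\end{proof}

By Claim~\ref{Claim5}, $K$ is stable under $T$, and the eigenvalues of $T$ on $K$ occur on $\mathcal H$. By Claim~\ref{Claim4}, none of them is an $r$-th root of unity other than $1$. Claim~\ref{Claim1} now gives $K=0$, and Theorem~\ref{ThmMain} follows.
\end{proof}

The singular locus of a reduced surface has dimension at most one. We therefore obtain the following.

\begin{corollary}
The inequalities \eqref{Conj} hold for $n=3$.
\end{corollary}

\subsection{Sharpness and the remaining cases}

For isolated singularities with $r=1$, one has the stronger bound $\mu(h)\ge(\deg F)\,\mu(g)$ (see \cite[Section~4]{JJA}). No such improvement is possible for non-isolated singularities.

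\begin{example}\label{ExSharp}
Let $d,k\ge2$ be coprime, and take
$$F(x,y,z)=(x,y,z^d),\qquad g=x^k-y^kz,\qquad h=x^k-y^kz^d.$$
Both hypersurfaces are irreducible. By the Thom--Sebastiani theorem, $\nu_h$ is supported in $\{x=0\}$ and equals $(k-1)\nu_{y^kz^d}$ there. The function $\nu_{y^kz^d}$ equals $1$ at the origin, and $1-k$ and $1-d$ on the two punctured axes. Hence
$$\lambda^0(h)=(k-1)(k+d-1),\qquad\lambda^1(h)=(k-1)(k+d-2).$$
The L\^e numbers of $g$ are obtained by putting $d=1$. For fixed $d=\deg F$, both ratios $\lambda^j(h)/\lambda^j(g)$ tend to $1$ as $k\to\infty$.
\end{example}

\begin{remark}\label{RemOpen}
Theorem~\ref{ThmMain} leaves open the case where $\dim\Sigma_g\ge2$ and $F$ is not a tower. Theorem~\ref{ThmSub} still applies there. For $r=1$, it reduces \eqref{Conj} to the inequalities
$$\lambda^j(e_S\circ F)\ge\lambda^j(e_S)$$
for the singular germs $S$ of dimension at least two which occur in $\nu_g$. We do not know whether these always hold. For $r\ge2$, our method would also require $\nu_h-\nu_g\circ F$ to be effective.
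\end{remark}

\begin{thebibliography}{99}

\bibitem{Beilinson}
A.~A. Beilinson.
How to glue perverse sheaves.
In {\em $K$-theory, arithmetic and geometry}, Lecture Notes in Math. 1289, pages 42--51. Springer, 1987.

\bibitem{BMM}
J.~Brian\c{c}on, Ph.~Maisonobe, and M.~Merle.
Localisation de syst\`emes diff\'erentiels, stratifications de Whitney et condition de Thom.
{\em Invent. Math.}, 117:531--550, 1994.

\bibitem{Dimca}
A.~Dimca.
{\em Sheaves in topology}.
Universitext. Springer, 2004.

\bibitem{ER}
P.~Ebenfelt and L.~P. Rothschild.
Images of real submanifolds under finite holomorphic mappings.
{\em Comm. Anal. Geom.}, 15:491--507, 2007.

\bibitem{Ginsburg}
V.~Ginsburg.
Characteristic varieties and vanishing cycles.
{\em Invent. Math.}, 84:327--402, 1986.

\bibitem{GR}
L.~Giraldo and R.~K.~W. Roeder.
Pulling back singularities of codimension one objects.
{\em Proc. Amer. Math. Soc.}, 148:1207--1217, 2020.

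\bibitem{Illusie}
L.~Illusie.
Perversit\'e et variation.
{\em Manuscripta Math.}, 112:271--295, 2003.

\bibitem{JJA}
Z.~Jelonek, V.~H. Jorge P\'erez, and R.~N. Ara\'ujo dos Santos.
Finite holomorphic pullbacks, Segre numbers, and generic L\^e numbers.
arXiv:2610.07528, 2026.

\bibitem{KS}
M.~Kashiwara and P.~Schapira.
{\em Sheaves on manifolds}.
Springer, 1990.

\bibitem{LT}
D.~T. L\^e and B.~Teissier.
Vari\'et\'es polaires locales et classes de Chern des vari\'et\'es singuli\`eres.
{\em Ann. of Math.}, 114:457--491, 1981.

\bibitem{Massey94}
D.~B. Massey.
Numerical invariants of perverse sheaves.
{\em Duke Math. J.}, 73:307--369, 1994.

\bibitem{Massey95}
D.~B. Massey.
{\em L\^e cycles and hypersurface singularities}.
Lecture Notes in Math. 1615. Springer, 1995.

\bibitem{Navarro}
V.~Navarro Aznar.
Sur la th\'eorie de Hodge--Deligne.
{\em Invent. Math.}, 90:11--76, 1987.

\bibitem{Nowak}
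K.~J. Nowak.
Pulling back singularities for analytic complete intersections.
arXiv:2307.05226, 2023.

\bibitem{Saito}
M.~Saito.
Mixed Hodge modules.
{\em Publ. Res. Inst. Math. Sci.}, 26:221--333, 1990.

\bibitem{Schlessinger}
M.~Schlessinger.
Rigidity of quotient singularities.
{\em Invent. Math.}, 14:17--26, 1971.

\bibitem{Steenbrink}
J.~H.~M. Steenbrink.
Mixed Hodge structure on the vanishing cohomology.
In {\em Real and complex singularities (Oslo, 1976)}, pages 525--563. Sijthoff and Noordhoff, 1977.

\bibitem{Teissier}
B.~Teissier.
Vari\'et\'es polaires II. Multiplicit\'es polaires, sections planes, et conditions de Whitney.
In {\em Algebraic geometry (La R\'abida, 1981)}, Lecture Notes in Math. 961, pages 314--491. Springer, 1982.

\bibitem{Varchenko}
A.~N. Varchenko.
Asymptotic Hodge structure in the vanishing cohomology.
{\em Math. USSR Izv.}, 18:469--512, 1982.

\end{thebibliography}

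\end{document}
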